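\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cdf}{\mathrm{F}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\title{\textbf{A short proof of the volume threshold\\ for high-dimensional beta polytopes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Chasapis, Grote, Temesvari and Turchi determined how many independent beta-distributed points are needed for their convex hull to fill the unit ball of $\R^n$, as $n\to\infty$. We give a short proof of their theorem, valid for every sequence of parameters $\beta(n)>-1$. It rests on a union bound over the $2^n$ orthants at a point and on one elementary integral. Replacing the orthants by Wendel's formula, we also obtain the shape of the transition, for all intrinsic volumes at once.
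\end{abstract}

\tableofcontents

\section{Introduction and main results}

The convex hull of $N$ random points in a high-dimensional convex body often passes abruptly, as $N$ grows, from occupying almost none of the body to occupying almost all of it. Dyer, F\"uredi and McDiarmid \cite{DFM} found such a threshold for the cube, where it is exponential in the dimension. Pivovarov \cite{Piv} showed that for points on the Euclidean sphere it is superexponential.

This note concerns the \emph{beta model}. Let $\beta>-1$, and let $X_1,\ldots,X_N$ be independent random points in the unit ball $B_2^n\subset\R^n$, with density proportional to $(1-\norm{x}^2)^\beta$. Write
\[
P_{N,n}^\beta:=\conv\{X_1,\ldots,X_N\},
\]
and let $V_n$ denote volume. The following is the main theorem of Bonnet, Chasapis, Grote, Temesvari and Turchi \cite[Theorem 1.1]{BCGTT}.

\begin{theorem}[Threshold for beta polytopes]\label{thm:main}
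For every fixed $\varepsilon\in(0,1)$ and all sequences $\beta=\beta(n)>-1$ and $N=N(n)$,
\[
\lim_{n\to\infty}\frac{\Ex V_n(P_{N,n}^\beta)}{V_n(B_2^n)}=
\begin{cases}
0&\text{if } N\le\exp\bigl((1-\varepsilon)(\beta+\frac{n+1}{2})\log n\bigr),\\
1&\text{if } N\ge\exp\bigl((1+\varepsilon)(\beta+\frac{n+1}{2})\log n\bigr).
\end{cases}
\]
\end{theorem}

The harder half is the second one, and the literature offers three routes to it. The proof in \cite{BCGTT} follows \cite{DFM,Piv}. It shows that the polytope contains a large ball by conditioning on each of the $\binom Nn$ possible facets, and it estimates the measure of caps through inequalities for the Gamma function. Bonnet, Kabluchko and Turchi \cite{BKT} prove a sharper theorem by an asymptotic analysis of the exact formula for the expected volume from \cite{KTT}. Finally, one can combine cap estimates with the general theorem of Hayakawa, Lyons and Oberhauser \cite{HLO}, which relates the probability of covering a point to its halfspace depth. Pafis \cite{Pafis} has recently applied that theorem to uniform measures on convex bodies.

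Our proof needs none of these tools. If a point $x$ lies outside the polytope, then one of the $2^n$ orthants with apex $x$ contains no sample point. When $x$ is on a coordinate axis, symmetry shows that each of these orthants carries at least a fraction $2^{1-n}$ of the mass of the cap cut off at $x$. This loss is harmless, because the statement of Theorem \ref{thm:main} leaves a superexponential margin.

The orthant device itself is not new. In fixed dimension it is a classical way to bound the number of vertices of a random convex hull, see \cite{BKST,Dwyer}. The use closest to ours is by Kabluchko, Marynych, Temesvari and Th\"ale \cite[Section 7.1]{KMTT}, who capture a point on an axis in the same way to estimate an absorption probability, again in fixed dimension. Our observation is that this device suffices for the high-dimensional threshold, uniformly in $\beta$. For the easier half of the theorem we keep the first-moment bound of \cite{DFM,BCGTT}.

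With one classical ingredient added, the same scheme describes the whole transition. Let $V_k$ denote the $k$-th intrinsic volume.

\begin{theorem}[Shape of the transition]\label{thm:shape}
Let $\beta=\beta(n)>-1$, $N=N(n)\ge1$ and $k=k(n)\in\{1,\ldots,n\}$ be arbitrary sequences, and put $a=\beta+\frac{n+1}{2}$. Then
\[
\lim_{n\to\infty}\biggl(\frac{\Ex V_k(P_{N,n}^\beta)}{V_k(B_2^n)}-\bigl(1-N^{-1/a}\bigr)^{k/2}\biggr)=0.
\]
\end{theorem}

If $k\to\infty$ and $N=(k/(2x+o(1)))^{\beta+n/2}$ with $x>0$ fixed, then $N^{-1/a}\sim 2x/k$, and the ratio tends to $e^{-x}$. This is the phase transition of \cite{BKT}. If $k$ is fixed, the ratio tends to $0$ when $(\log N)/a\to0$ and to $1$ when $(\log N)/a\to\infty$, which gives \cite[Theorem 1.4]{BCGTT}. We do not treat the beta-prime and dual models of \cite{BCGTT}.

The proof of Theorem \ref{thm:main} consists of Lemma \ref{lem:cap}, Lemma \ref{lem:orthant} and Section \ref{sec:proof}, and it quotes no result from the literature. Theorem \ref{thm:shape} is proved afterwards, in Section \ref{sec:shape}.

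\section{Notation and an auxiliary estimate}

We assume throughout that $n\ge3$, and we set
\[
a:=\beta+\frac{n+1}{2}\ge\frac{n-1}{2}\ge1.
\]
Let $\nu_\beta$ be the law of $X_1$, and let $e_1$ be the first coordinate vector. The substitution $y=\sqrt{1-t^2}\,z$ in $\R^{n-1}$ gives
\[
\int_{\norm{y}^2<1-t^2}(1-t^2-\norm{y}^2)^\beta\de y=(1-t^2)^{a-1}\int_{B_2^{n-1}}(1-\norm{z}^2)^\beta\de z .
\]
Hence the first coordinate of $X_1$ has density proportional to $g(t):=(1-t^2)^{a-1}$ on $(-1,1)$, and the cap at height $r\in(0,1)$ has measure
\[
\cdf(r):=\nu_\beta(\{y: y_1\ge r\})=\frac{\int_r^1 g(t)\de t}{2\int_0^1 g(t)\de t}.
\]
The following rough version of \cite[Lemma 2.2]{BCGTT} is all that we need.

\begin{lemma}\label{lem:cap}
For every $r\in(0,1)$,
\[
\frac{(1-r^2)^a}{4a}\le \cdf(r)\le\frac{(1-r^2)^a}{2r}.
\]
\end{lemma}

\begin{proof}
We have $\int_r^1 t\,g(t)\de t=(1-r^2)^a/(2a)$. As $r\le t\le1$, the numerator of $\cdf(r)$ lies between this number and $1/r$ times this number. The denominator is at least $2\int_0^1 t\,g(t)\de t=1/a$, and it is at most $2$ because $g\le1$.
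\end{proof}

\section{Convex hulls of random points}

\subsection{A preparatory lemma}

For $r\in(0,1)$, let $p(r):=\Pr(re_1\in P_{N,n}^\beta)$.

\begin{lemma}\label{lem:orthant}
For every $r\in(0,1)$,
\[
p(r)\le N\cdf(r)\qquad\text{and}\qquad 1-p(r)\le 2^n\exp\bigl(-2^{1-n}N\cdf(r)\bigr).
\]
\end{lemma}

\begin{proof}
Put $x=re_1$. If $x\in P_{N,n}^\beta$, then some $X_i$ lies in $\{y_1\ge r\}$. A union bound gives the first inequality.

For the second, consider the $2^n$ orthants
\[
O_s:=\{y\in\R^n: s_j(y_j-x_j)\ge0\text{ for all }j\},\qquad s\in\{-1,1\}^n.
\]
Both halfspaces $\{y_1\ge r\}$ and $\{y_1\le r\}$ have measure at least $\cdf(r)$, since the latter contains the mirror image $\{y_1\le -r\}$ of the former. Each halfspace is the union of $2^{n-1}$ orthants, and these have equal measure because $\nu_\beta$ is invariant under sign changes of $y_2,\ldots,y_n$. Thus $\nu_\beta(O_s)\ge2^{1-n}\cdf(r)$ for every $s$.

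If $x\notin P_{N,n}^\beta$, there is a vector $v$ with $\langle v,X_i-x\rangle<0$ for all $i$. Choose $s$ with $s_jv_j\ge0$ for all $j$. Then $\langle v,y-x\rangle\ge0$ for $y\in O_s$, so $O_s$ contains no $X_i$. By a union bound over $s$,
\[
1-p(r)\le2^n\bigl(1-2^{1-n}\cdf(r)\bigr)^N\le 2^n\exp\bigl(-2^{1-n}N\cdf(r)\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of the volume threshold}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By rotational invariance, $\Pr(x\in P_{N,n}^\beta)=p(\norm{x})$. Integrating over the ball in polar coordinates, we get
\begin{equation}\label{eq:polar}
\frac{\Ex V_n(P_{N,n}^\beta)}{V_n(B_2^n)}=\int_0^1 p(r)\,nr^{n-1}\de r=\int_0^1p(u^{1/n})\de u .
\end{equation}
By bounded convergence, it is enough to find the limit of the last integrand for each fixed $u\in(0,1)$. Put $r=u^{1/n}$ and $\theta=N^{1/a}(1-r^2)$. Lemma \ref{lem:cap} then reads
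\begin{equation}\label{eq:theta}
\frac{\theta^a}{4a}\le N\cdf(r)\le\frac{\theta^a}{2r}.
\end{equation}
As $n\to\infty$, we have $r\to1$ and $\theta\sim 2\log(1/u)\,N^{1/a}/n$.

In the first case of the theorem $N^{1/a}/n\le n^{-\varepsilon}$, so $\theta\to0$. Since $a\ge1$, Lemma \ref{lem:orthant} gives $p(r)\le\theta^a/(2r)\to0$.

In the second case $N^{1/a}/n\ge n^{\varepsilon}$, so $\theta\ge32$ for all large $n$. Using $a\le2^a$ and $a\ge(n-1)/2$, we obtain $N\cdf(r)\ge16^a/4\ge4^{n-2}$. Lemma \ref{lem:orthant} gives
\[
1-p(r)\le2^n\exp(-2^{n-3})\to0.\qedhere
\]
\end{proof}

\begin{remark}
The hypotheses on $N$ were used only in the form $N^{1/a}/n\to0$ and $N^{1/a}/n\to\infty$. The proof therefore also gives the narrower window of \cite[Remark 3.6]{BCGTT}. It also applies unchanged to uniform points on the sphere, whose first coordinate has density proportional to $g$ with $a=(n-1)/2$. Pivovarov's threshold \cite{Piv} thus follows without a passage to the limit $\beta\to-1$.
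\end{remark}

\subsection{Intrinsic volumes and the shape of the transition}\label{sec:shape}

Nothing in this subsection is needed for Theorem \ref{thm:main}. We use two classical results.

The first is Kubota's formula (see \cite{Schneider}). For a compact convex set $K\subset\R^n$, the ratio $V_k(K)/V_k(B_2^n)$ is the average of $V_k(K|E)/V_k(B_2^k)$ over the $k$-dimensional subspaces $E$, where $K|E$ is the orthogonal projection. Let $Q$ be the projection of $P_{N,n}^\beta$ onto the first $k$ coordinates, and put $p_k(r):=\Pr(re_1\in Q)$. Rotational invariance and the computation \eqref{eq:polar} give
\begin{equation}\label{eq:kubota}
\frac{\Ex V_k(P_{N,n}^\beta)}{V_k(B_2^n)}=\frac{\Ex V_k(Q)}{V_k(B_2^k)}=\int_0^1p_k(u^{1/k})\de u .
\end{equation}

The second is Wendel's formula \cite{Wendel}. If $d,m\ge1$ and $Y_1,\ldots,Y_m$ are independent points in $\R^d$ with a common even density, then
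\[
\Pr(0\notin\conv\{Y_1,\ldots,Y_m\})=2^{1-m}\sum_{j=0}^{d-1}\binom{m-1}{j}.
\]
Multiplying the $j$-th term by $2^{d-1-j}\ge1$ and using the binomial theorem, we find
\begin{equation}\label{eq:wendel}
\Pr(0\notin\conv\{Y_1,\ldots,Y_m\})\le2^d(3/4)^m .
\end{equation}
This bound holds trivially when $m=0$ or $d=0$.

The idea of applying Wendel's formula to the sample points in a symmetric region goes back to B\'ar\'any and Larman \cite{BL}. Here we apply it to the points of a cap, projected along its axis.

\begin{lemma}\label{lem:wendel}
For every $r\in(0,1)$,
\[
p_k(r)\le N\cdf(r)\qquad\text{and}\qquad 1-p_k(r)\le2^k\exp\bigl(-N\cdf(r)/4\bigr).
\]
\end{lemma}

\begin{proof}
The first inequality follows as in Lemma \ref{lem:orthant}. For the second, condition on the set $I$ of indices $i$ with $X_i\in\{y_1\ge r\}$. For $i\in I$, let $Y_i\in\R^{k-1}$ consist of the coordinates $2,\ldots,k$ of $X_i$. These vectors are conditionally independent with a common even density. If $0$ lies in their convex hull, then $Q$ meets the ray $\{te_1:t\ge r\}$. By \eqref{eq:wendel}, $Q$ misses this ray with probability at most
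\[
2^{k-1}\,\Ex\bigl[(3/4)^{|I|}\bigr]=2^{k-1}\bigl(1-\cdf(r)/4\bigr)^N\le2^{k-1}\exp\bigl(-N\cdf(r)/4\bigr).
\]
The same bound holds for the ray $\{te_1:t\le-r\}$. If $Q$ meets both rays, then it contains $re_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Put $w_n=(1-N^{-1/a})^{k/2}$. By passing to subsequences, we may assume that $w_n\to w\in[0,1]$. Fix $u\in(0,1)$ with $u\ne w$, and put $r=u^{1/k}\ge u$. Then \eqref{eq:theta} holds with
\[
\theta=N^{1/a}(1-r^2)=\frac{1-u^{2/k}}{1-w_n^{2/k}}.
\]
Fix $v$ strictly between $u$ and $w$, and consider the numbers $q_j=(1-u^{2/j})/(1-v^{2/j})$ for integers $j\ge1$. They converge to $\log u/\log v$.

If $u>w$, then every $q_j$ and their limit are less than $1$, so $c:=\sup_j q_j<1$. For large $n$ we have $w_n\le v$, hence $\theta\le c$. Since $a\to\infty$, Lemma \ref{lem:wendel} gives $p_k(r)\le c^a/(2u)\to0$.

If $u<w$, then in the same way $C:=\inf_j q_j>1$, and $\theta\ge C$ for large $n$. Since $k\le n\le2a+1$, Lemma \ref{lem:wendel} gives
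\[
1-p_k(r)\le2^{2a+1}\exp\Bigl(-\frac{C^a}{16a}\Bigr)\to0.
\]
By bounded convergence, the integral in \eqref{eq:kubota} tends to $w$, as required.
\end{proof}

\end{document}
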